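\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,dsfont,geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\arm}{\mathbf{A}}
\newcommand{\cross}{\mathrm{Cross}}
\newcommand{\un}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\numberwithin{equation}{section}
\title{Large deviations for quenched Voronoi percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In critical planar Voronoi percolation, quenched crossing probabilities are known to be close to the annealed ones for most environments. We estimate how rare the other environments are. At scale $R$, the probability that a quenched crossing probability differs from Cardy's value by a fixed amount is at most $\exp(-R^{1/2-o(1)})$; the earlier bounds were of the form $\exp(-R^{o(1)})$. The result still holds if the environment gives each cell a random bias, and the exponent $1/2$ is then exact. For fair colours we prove the lower bound $\exp(-R^{4/3+o(1)})$, so large deviations are not of volume order. As an application, the quenched Cardy formula holds almost surely at all places of a box of size $R$ at once, down to scale $(\log R)^{2+o(1)}$.
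\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

\textbf{Voronoi percolation} is sampled in two steps. One first draws the environment, a Poisson point process $\eta$ of intensity $1$ in $\R^2$, and then colours each cell of its Voronoi tiling black or white. We allow the environment to carry some information on the colours. Fix a probability measure $\mu$ on $[0,1]$ that has mean $1/2$ and is not supported on $\{0,1\}$. Give the points $x\in\eta$ independent marks $\xi_x$ with law $\mu$, which we regard as part of $\eta$. Given $\eta$, colour the cells independently, the cell of $x$ being black with probability $\xi_x$. We write $\Prob^\eta$ for this \textbf{quenched} law and $\Pro$ for the \textbf{annealed} law of the environment and the colours together.

For every $\mu$, the annealed colouring is Voronoi percolation at $p=1/2$, which is critical \cite{BR}. We call the usual model $\mu=\delta_{1/2}$ \textbf{fair} and all the others \textbf{biased}. For instance, $\mu=\frac14\delta_0+\frac12\delta_{1/2}+\frac14\delta_1$ describes an observer who knows the tiling and half of the colours.

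A quad $Q$ is a closed Jordan domain with two distinguished disjoint boundary arcs, and $\cross(Q)$ is the event that a black path in $Q$ joins them. Tassion \cite{Tas} proved the annealed box-crossing property, and the limit of the annealed crossing probabilities has recently been identified.

\begin{thm}[\cite{OAIa}]\label{t.cardy}
For every quad $Q$, $\Pro[\cross(RQ)]$ converges as $R\to\infty$ to the value $F(Q)$ given by Cardy's formula.
\end{thm}

Benjamini, Kalai and Schramm \cite{BKS} conjectured that the tiling gives asymptotically no information on a crossing event. Ahlberg, Griffiths, Morris and Tassion \cite{AGMT} proved this, with a polynomial bound on the variance of the quenched probability. Let $\alpha_j(r,R)$ be the annealed probability of the $j$-arm event between distances $r$ and $R$. Vanneuville \cite{Van18} showed that the variance is $O(R^2\alpha_4(1,R)^2)$ and obtained similar bounds for arm events. Quenched convergence in probability is now also known in the near-critical window \cite{OAIc}. Much less is known about the tails. To our knowledge, the best bound on the probability of a fixed deviation is that of Ahlberg, de la Riva and Griffiths \cite{ARG}, which is of the form $\exp(-e^{c(\log\log R)^2})$.

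To put numbers in our exponents, we use the following consequence of conformal invariance:
\begin{equation}\label{e.exponents}
\alpha_4(r,R)=(r/R)^{5/4+o(1)}\quad\text{and}\quad\alpha_3(r,R)=(r/R)^{2/3+o(1)}\qquad\text{as }R/r\to\infty\,.
\end{equation}
The first value follows from \cite{OAIb}, where the expected number of pivotal cells is shown to be of order $R^{3/4}$; this number is comparable to $R^2\alpha_4(1,R)$ \cite{Van19}. The second is the exponent of Smirnov and Werner \cite{SW}. It passes from the triangular lattice to Voronoi percolation in the usual way, since crossings have the same scaling limit in the two models \cite{OAIc} and arm probabilities are quasi-multiplicative \cite{Van19}. We take \eqref{e.exponents} as an input and do not repeat these arguments.

\paragraph{Main results.} Our main theorem holds for every $\mu$.

\begin{thm}\label{t.main}
Let $Q$ be a quad, $t>0$ and $a<1/2$. For every sufficiently large $R$,
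\[
\Pro\Big[\,\big|\Prob^\eta[\cross(RQ)]-F(Q)\big|\ge t\,\Big]\le\exp(-R^a)\,.
\]
\end{thm}

In the other direction, we have the following.

\begin{thm}\label{t.lower}
\begin{itemize}
\item[i)] Consider a biased model. For every quad $Q$, every $t>0$ and every $a>1/2$, if $R$ is sufficiently large then
\[
\Pro\big[\Prob^\eta[\cross(RQ)]\ge1-t\big]\ge\exp(-R^a)\,.
\]
\item[ii)] Consider the fair model, and let $Q=[-1,1]^2$, crossed from left to right. For every $t>0$ there exists $C<\infty$ such that, if $R$ is sufficiently large, then
\[
\Pro\big[\Prob^\eta[\cross(RQ)]\le t\big]\ge\exp\big(-CR^{4/3}(\log R)^{1/3}\big)\,.
\]
\end{itemize}
\end{thm}

Thus, in every biased model and for $0<t<1-F(Q)$, the probability in Theorem~\ref{t.main} equals
\[
\exp\big(-R^{1/2+o(1)}\big)\,.
\]
This is a sharp exponential form of the two insensitivity statements considered in \cite{BKS}, one concerning the tiling and the other a fraction of the colours.

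\begin{rem}
We do not determine the exponent of the fair model: our results only place it in $[1/2,4/3]$. The mechanism behind Item~i) is not available there, so we expect it to be larger than $1/2$.
\end{rem}

Theorem~\ref{t.main} is a consequence of a result that uses neither Theorem~\ref{t.cardy} nor \eqref{e.exponents}. Say that a quad $Q'$ is \textbf{strictly harder} than $Q$ if there exists $\kappa\in(0,1/2)$ such that every crossing of $y+sQ'$ contains a crossing of $Q$ whenever $|y|\le\kappa$ and $|s-1|\le\kappa$.

\begin{thm}\label{t.general}
Let $b\in(0,1)$ and assume that there exists $C<\infty$ such that, for all $1\le r\le R$,
\begin{equation}\label{e.hyp}
\alpha_3(r,R)\le C(r/R)^{b}\quad\text{and}\quad\alpha_4(r,R)\le C(r/R)^{1+b/2}\,.
\end{equation}
Let $Q'$ be a polygonal quad that is strictly harder than $Q$, let $t>0$ and let $a\in(0,b)$. For every sufficiently large $R$,
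\[
\Pro\Big[\Prob^\eta[\cross(RQ)]\le\Pro[\cross(RQ')]-t\Big]\le\exp(-R^a)\,.
\]
\end{thm}

By the polynomial decay of arm probabilities and Proposition~6.2 of \cite{Van18}, \eqref{e.hyp} holds for some $b>0$. So stretched exponential concentration does not rely on conformal invariance. By \eqref{e.exponents}, every $b<1/2$ is allowed.

\subsection{An application: Cardy's formula down to polylogarithmic scales}

A polynomial variance bound is too weak to control all the small quads of a large box at once. Theorem~\ref{t.main} does so down to a power of the logarithm.

\begin{cor}\label{c.log}
Let $Q$ be a quad and $\gamma>2$. Almost surely,
\[
\sup\Big\{\big|\Prob^\eta[\cross(y+rQ)]-F(Q)\big|\,:\,|y|\le R,\ (\log R)^\gamma\le r\le R\Big\}\underset{R\to\infty}{\longrightarrow}0\,.
\]
\end{cor}

\subsection{Ideas of proof}

As in \cite{AGMT,Van18}, we discover the environment progressively and study the martingale of conditional crossing probabilities. Its increments are bounded by conditional four-arm probabilities. If these were always of order $R^{-5/4}$, Azuma's inequality would give the exponent $2\cdot\frac54-2=\frac12$. But they are themselves random. Stopping the martingale as soon as one of them becomes too large would only bound the deviation by the probability of a small local defect, which is far too large. So we have to tolerate many defects of all sizes.

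To this purpose, we monitor the conditional arm probabilities in annuli of all scales. When one of them becomes too large, we \textbf{freeze} the surrounding region and never look at it again. This device comes from Beck's algorithmic proof of the Lov\'asz local lemma \cite{Beck}. Its effect is that every increment we ever meet is small. Azuma's inequality then applies to the monitored probabilities themselves, and shows that freezing a region of size $\ell$ has probability about $\exp(-\ell^{1/2})$.

We know nothing about the environment in the frozen regions, and they may cooperate, so four-arm estimates do not bound their effect. Instead, we show that the \textbf{lowest crossing} avoids them. It meets a region of size $\ell$ with probability about $(\ell/R)^{2/3}$. Since $2/3>1/2$, spoiling the crossing through frozen regions costs at least $\exp(-R^{1/2-o(1)})$ as well.

\begin{notation}
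We write $|\cdot|$ for the supremum norm, $B_r(u)=u+[-r,r]^2$, and $A(u;r,R)$ for the annulus between $\partial B_r(u)$ and $\partial B_R(u)$. If $Z$ is a square, $\lambda Z$ is the concentric square $\lambda$ times larger. The constants $C$ may depend on every fixed parameter, but not on $R$, and $R$ is always assumed to be sufficiently large.
\end{notation}

\section{First estimates on arm and pivotal events}\label{s.arms}

\subsection{Arm events}

Let $D$ be a polygon or a square annulus. The \emph{pieces} of $D$ are the connected components of the intersections of the cells with $D$. We view a path in $D$ as a sequence of distinct adjacent pieces, and two paths are disjoint if they share no piece. Let $\arm_4(u;r,R)$ be the event that $A(u;r,R)$ is crossed by four paths of alternating colours. Let $\arm_3(u;r,R)$ be the event that it is crossed by two disjoint black paths and a white path, and define $\arm_3^*$ by exchanging the colours.

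In \cite{Van18}, the two black arms are not allowed to share a cell. The two definitions can only differ if an arm starts near a corner of the inner square. This has probability $o(1)$ when $r\to\infty$ with $R/r$ fixed, which is the only regime where we use the cited estimates.

\begin{lem}\label{l.first}
Let $K>1$ and let $E_r$ be one of the three arm events in $A(0;r,Kr)$. Then $\Var(\Prob^\eta[E_r])\to0$ as $r\to\infty$.
\end{lem}

\begin{proof}
Let $\eta_0$ be the set of points without their marks. Then $\E[\Prob^\eta[E_r]\mid\eta_0]$ is the quenched probability in the fair model. By Theorem~1.4 and Proposition~3.2 of \cite{Van18}, its variance is at most $Cr^2\alpha_4(1,r)^2+o(1)$, which tends to $0$.

Now fix $\eta_0$ and let $(\widehat h(S))_S$ be the Fourier--Walsh coefficients of $h=\un_{E_r}$. We have $\Prob^\eta[E_r]=\sum_S\widehat h(S)\prod_{x\in S}(2\xi_x-1)$, hence
\[
\Var\big(\Prob^\eta[E_r]\mid\eta_0\big)=\sum_{S\ne\emptyset}q^{|S|}\,\widehat h(S)^2\,,\qquad\text{where }q=\E[(2\xi_x-1)^2]<1\,.
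\]
By the Schramm--Steif theorem \cite{SS}, $\sum_{|S|=k}\widehat h(S)^2\le\delta k$ for $k\geq1$ if $h$ is determined by a randomized algorithm that reveals each cell with probability at most $\delta$. So it is sufficient to find an algorithm for which $\delta\to0$ in probability.

As in \cite{SS,AGMT}, choose $s$ uniformly in $[r,Kr]$ and explore all the monochromatic clusters of the annulus that meet $\partial B_s(0)$. With probability tending to $1$, all the relevant cells have diameter at most $r^{1/4}/10$. In this case $\delta$ is at most $Cr^{-1/2}$ plus the maximum, over $u\in\Z^2\cap B_{Kr+1}(0)$, of the fair quenched probability of a monochromatic crossing of $A(u;r^{1/4},r^{1/2})$. The quenched box-crossing estimate in Proposition~3.14 of \cite{Van18} fails with probability smaller than any prescribed negative power of the scale. It can therefore be applied in all the dyadic subannuli at once, which shows that this maximum tends to $0$ in probability.
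\end{proof}

\subsection{Blocks and tests}

Until the end of the proof of Theorem~\ref{t.general}, we fix
\[
\beta\in(a,b)\,,\qquad\eps=(\beta-a)/10\,,\qquad\ell_0=R^\eps\,.
\]
A \textbf{block} is a square of the grid $\ell_0\Z^2$. It is \emph{empty} if it contains no point of $\eta$. We define an environment $\widetilde\eta$ by replacing $\eta$, in each empty block, by an independent sample conditioned to be non-empty. The blocks of $\widetilde\eta$ are independent, and its cells have diameter at most $3\ell_0$. Changing $\widetilde\eta$ and the colours in a block with centre $u$ only changes cells contained in $B_{5\ell_0}(u)$. Moreover, in any given region of diameter $O(R)$, the environments $\eta$ and $\widetilde\eta$ coincide except with probability $O(R^2e^{-\ell_0^2})$. In the rest of this section and in Section~\ref{s.mart}, we only consider colourings of $\widetilde\eta$.

Since $\beta<b$, \eqref{e.hyp} allows us to fix $K\ge100$ such that, for all $\ell\ge1$,
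\[
2\alpha_3(10\ell,K\ell/2)\le\theta_3/4\,,\quad\alpha_4(10\ell,K\ell/2)\le\theta_4/4\,,\qquad\text{where }\theta_3=K^{-\beta},\ \theta_4=K^{-1-\beta/2}\,.
\]
A \textbf{scale} is a number $\ell=100\ell_0K^n\le R$, where $n\ge0$ is an integer. For each scale $\ell$ and each $z\in\ell\Z^2$, we define two \textbf{tests}:
\[
\frac1{4\ell^2}\int_{B_\ell(z)}\un_{\arm_4(y;10\ell,K\ell/2)}\,dy\qquad\text{and}\qquad\frac1{4\ell^2}\int_{B_\ell(z)}\big(\un_{\arm_3(y;10\ell,K\ell/2)}+\un_{\arm_3^*(y;10\ell,K\ell/2)}\big)\,dy\,.
\]
The \emph{threshold} $\theta_f$ of such a test $f$ is $\theta_4$ in the first case and $\theta_3$ in the second, and its \emph{zone} is $B_{K\ell}(z)$. The tests \emph{around} a point $u$ at scale $\ell$ are those for which $z$ is the point of $\ell\Z^2$ closest to $u$ (ties are broken by a fixed rule). The tests have the following properties.
\begin{itemize}
\item[(T1)] If $A(u;\ell,K\ell)$ is crossed by four alternating arms, then the four-arm test around $u$ at scale $\ell$ equals $1$. If it is crossed by three disjoint arms that are not all of the same colour, then the three-arm test is at least $1$.
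\item[(T2)] A test only depends on blocks contained in its zone. A test around $u$ at scale $\ell$ only depends on blocks contained in $A(u;2\ell,K\ell)$. In particular, tests around $u$ at different scales depend on disjoint sets of blocks.
\item[(T3)] For each fixed $k$, if $R$ is sufficiently large then every test $f$ satisfies $\E[f]\le\theta_f/2$ and $\|\E[f\mid\widetilde\eta]\|_k\le\theta_f$.
\end{itemize}
The first two are immediate. The third follows from the choice of $K$, Lemma~\ref{l.first} and the bound $f\le2$.

We also smooth the event that we want to study. With $\kappa$ as in the definition of a strictly harder quad, let
\[
g_0=\frac1{4\kappa^2R^2}\int_{B_{\kappa R}(0)}\un_{\cross(y+RQ')}\,dy\,.
\]
We say that $g_0$ has scale $R$. By translation invariance, $\E[g_0]=\Pro[\cross(RQ')]+o(1)$.

\subsection{The influence of a block}

Thanks to the averages over translations, no arm event in a half-plane or in a corner is needed in the following estimate.

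\begin{lem}\label{l.influence}
Let $g$ be either a test or $g_0$, and let $L$ be its scale. Let $S$ be a block with centre $u$, and let $m\le L$ be a scale. There exists a finite sum
\[
\Pi=\sum_Ic_I\prod_{f\in I}f\,,\qquad c_I\ge0\,,
\]
in which each $I$ is a set of tests around $u$ with distinct scales not smaller than $m$, such that:
\begin{itemize}
\item[i)] $|g(\omega)-g(\omega')|\le\Pi(\omega)$ whenever the coloured configurations $\omega$ and $\omega'$ only differ in $S$;
\item[ii)] $\sum_Ic_I\prod_{f\in I}\theta_f\le C\log R\;(m/L)^{1+\beta/2}$.
\end{itemize}
\end{lem}

\begin{proof}
The function $g$ is an average of indicators of events (or a sum of two such averages). Each event concerns a polygonal domain $D$ whose sides have length of order $L$, and $D$ is translated by a uniform point $y$ of a square of size of order $L$. We count the marked points of $Q'$ among its corners.

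Fix $y$. Let $\rho\le\rho'$ be the distances from $u$ to the nearest and to the second nearest side of $D$, both truncated at $L$. Call a scale $\ell\ge m$ \emph{inner} if $2K\ell<\rho$, and \emph{lateral} if $\rho\le\ell$ and $2K\ell<\rho'$. Write $A_\ell=A(u;\ell,K\ell)$ and $U=B_{5\ell_0}(u)$. Assume that the event holds for exactly one of $\omega$ and $\omega'$, so that $U$ meets $D$. We claim that, apart from at most two consecutive scales, $A_\ell$ is crossed by four alternating arms for every inner scale, and by three disjoint arms, not all of the same colour, for every lateral scale.

\emph{The four-arm event.} This event says that at least four interfaces join the two components of $\partial D$. Let $\ell$ be an inner scale. The number of interface arcs that cross $A_\ell$ is even. If it is $0$ or $2$, then the way in which the interfaces entering $B_{K\ell}(u)$ are connected does not depend on the cells in $U$, so neither does the event. Hence at least four arcs cross. Now let $\ell$ be lateral. If at most one arc crosses the half-annulus $A_\ell\cap D$, then such an arc ends on the nearby side in both configurations, and the event again does not depend on $U$. Hence at least two arcs cross the half-annulus, which gives three alternating arms in it.

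\emph{The other events.} They are intersections of events of the form ``$D$ is crossed by $k$ disjoint paths of a given colour'', with $k\in\{1,2\}$. So we may assume that there are $k$ disjoint black crossings in $\omega$ but not in $\omega'$. By Menger's theorem and planar duality, $\omega'$ contains a path $\sigma$ (a circuit if $D$ is an annulus) that separates the two distinguished parts of $\partial D$ and whose pieces are white, with at most $k-1$ exceptions. Discard the scales for which $A_\ell$ meets the exceptional piece, if there is one. One of the $k$ black crossings of $\omega$, say $\gamma$, does not use this piece. Then $\gamma$ and $\sigma$ must meet, and they can only do so in $U$.

If $\ell$ is inner, the part of $\gamma$ before its first visit to $U$ and the part after its last visit both cross $A_\ell$. They lie on different sides of $\sigma$, so no black path of $A_\ell$ joins them, and there are four alternating arms. If $\ell$ is lateral, at most one of the endpoints of $\gamma$ and $\sigma$ lies in $B_{2K\ell}(u)$, and both paths leave this box. So one of them crosses $A_\ell$ twice and the other at least once. This proves the claim.

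Consider the product of the four-arm tests around $u$ at the inner scales and of the three-arm tests at the lateral scales, with two consecutive scales omitted. Sum it over the $O(\log R)$ ways of omitting them, and average over $y$. By the claim and (T1), twice the resulting function can be taken as $\Pi$ in i).

It remains to check ii). Let $\bar\rho=\max(\rho,m)$ and $\bar\rho'=\max(\rho',m)$. Each product of thresholds is at most $C(m/\bar\rho)^{1+\beta/2}(\bar\rho/\bar\rho')^\beta$. For $m\le r\le r'$, the proportion of translations for which $\bar\rho\le r$ and $\bar\rho'\le r'$ is at most $Crr'/L^2$. By summing over dyadic values of $r\le r'\le 2L$, we bound the average of the product of thresholds by
\[
C\sum_{r\le r'}\frac{rr'}{L^2}\Big(\frac mr\Big)^{1+\beta/2}\Big(\frac r{r'}\Big)^\beta=C\,\frac{m^{1+\beta/2}}{L^2}\sum_{r\le r'}r^{\beta/2}(r')^{1-\beta}\le C\Big(\frac mL\Big)^{1+\beta/2}\,.\qedhere
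\]
\end{proof}

\section{The martingale method}\label{s.mart}

Let $\ell_1$ be the smallest scale that is at least $\ell_0^2$, and let $\delta=\theta_4/2$. We first prove a polynomial estimate, which will take care of the smallest scales.

\begin{lem}\label{l.moments}
There exists $k$ such that, for every test $f$ of scale $L\ge\ell_1$,
\[
\E\Big[\big|\E[f\mid\widetilde\eta]-\E[f]\big|^k\Big]\le\delta^kR^{-10}\,.
\]
\end{lem}

\begin{proof}
Reveal one by one the $O((L/\ell_0)^2)$ blocks on which $f$ depends. The martingale increment associated with a block $S$ is a conditional expectation of the change in $f$ when $S$ is resampled. Its $L^k$ norm is therefore at most $\|\E[\Pi\mid\widetilde\eta]\|_k$, where $\Pi$ is given by Lemma~\ref{l.influence} with $m=100\ell_0$. By (T2), the conditional expectation of each product in $\Pi$ is the product of the conditional expectations, and these factors are independent. So (T3) gives
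\[
\|\E[\Pi\mid\widetilde\eta]\|_k\le C\log R\;(\ell_0/L)^{1+\beta/2}\,.
\]
By Burkholder's inequality,
\[
\big\|\E[f\mid\widetilde\eta]-\E[f]\big\|_k\le C_k\log R\;(\ell_0/L)^{\beta/2}\le C_kR^{-\eps\beta/2}\log R\,.
\]
Any $k\ge40/(\eps\beta)$ is suitable.
\end{proof}

\paragraph{The exploration.} Let $\mathcal B$ be the set of blocks within distance $R$ of $RQ'$; it contains all the blocks on which $g_0$ depends. A test is \textbf{monitored} if its scale is at least $\ell_1$ and its zone meets a block of $\mathcal B$. There are at most $R^2$ monitored tests.

We go through $\mathcal B$ in a fixed order. At step $n$ we reveal the points and the marks of $\widetilde\eta$ in the $n$-th block, unless this block is frozen, in which case we do nothing. We never reveal colours. Let $\F_n$ be the $\sigma$-algebra generated by the first $n$ steps, and let $M_n(g)=\E[g\mid\F_n]$. A monitored test $f$ \textbf{fails} as soon as $M_n(f)>\theta_f$. From then on, all the unrevealed blocks contained in its zone are \textbf{frozen}. We write $\F$ and $M(g)$ for the final $\sigma$-algebra and the final value.

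Given $\F_n$, the coloured configurations in the different blocks are independent. Also, by (T2), the martingale of a test is constant after the test has failed. So (T3) implies that
\begin{equation}\label{e.fail}
M(f)-\E[f]>\delta\quad\text{if $f$ fails}\,,
\end{equation}
while $M(f)\le\theta_f$ for every other monitored test.

\begin{lem}\label{l.increments}
Let $g$ be a monitored test or $g_0$, and let $L$ be its scale. There exist deterministic numbers $c_n(g)$, which vanish if $g$ does not depend on the $n$-th block, such that
\[
|M_n(g)-M_{n-1}(g)|\le c_n(g)\qquad\text{and}\qquad\sum_nc_n(g)^2\le R^{5\eps}L^{-\beta}\,.
\]
\end{lem}

\begin{proof}
Assume that the $n$-th block $S$, with centre $u$, is revealed. The zone of every test around $u$ contains $S$. Since $S$ is not frozen, each such test $f$ of scale at least $\ell_1$ satisfies $M_{n-1}(f)\le\theta_f$. Let $\Pi$ be given by Lemma~\ref{l.influence} with $m=\ell_1$. It does not depend on $S$. By resampling $S$, and then using (T2) and conditional independence, we obtain
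\[
|M_n(g)-M_{n-1}(g)|\le\E[\Pi\mid\F_{n-1}]=\sum_Ic_I\prod_{f\in I}M_{n-1}(f)\le C\log R\;(\ell_1/L)^{1+\beta/2}\,.
\]
The function $g$ depends on $O((L/\ell_0)^2)$ blocks, and $\ell_1^{2+\beta}\ell_0^{-2}\le CR^{4\eps}$. The result follows.
\end{proof}

\begin{lem}\label{l.joint}
Let $f_1,\dots,f_N$ be monitored tests with disjoint zones and with scales $L_1,\dots,L_N$. Then
\[
\Pro[f_1,\dots,f_N\text{ all fail}]\le\prod_{i=1}^NR^{-5}\exp\big(-2R^{-6\eps}L_i^\beta\big)\,.
\]
\end{lem}

\begin{proof}
We prove two bounds and take their geometric mean.

Let $X_i=\E[f_i\mid\widetilde\eta]-\E[f_i]$. These variables depend on disjoint sets of blocks, so they are independent, both unconditionally and given $\F$. By Jensen's inequality,
\[
\prod_i|M(f_i)-\E[f_i]|^k\le\E\Big[\prod_i|X_i|^k\,\Big|\,\F\Big]\,.
\]
By \eqref{e.fail}, Markov's inequality and Lemma~\ref{l.moments}, the probability that all the tests fail is at most $R^{-10N}$.

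Next, let $\lambda_i=R^{-5\eps}L_i^\beta$ and $\Lambda=\sum_i\lambda_i$, and consider the martingale $\sum_i\lambda_iM_n(f_i)$. At each step, at most one term can change. By Lemma~\ref{l.increments}, its increments have deterministic bounds whose squares sum to at most $\Lambda$. If all the tests fail, then it has increased by at least $\delta\Lambda$. By Azuma's inequality, this has probability at most
\[
\exp(-\delta^2\Lambda/2)\le\prod_i\exp\big(-4R^{-6\eps}L_i^\beta\big)\,.\qedhere
\]
\end{proof}

\begin{prop}\label{p.good}
With probability at least $1-\exp(-R^a)$, the following three properties hold:
\begin{itemize}
\item[i)] $M(g_0)\ge\E[g_0]-t/2$;
\item[ii)] every family of failed tests with disjoint zones satisfies $\sum_iL_i^\beta\le R^{a+6\eps}$;
\item[iii)] at most $R^a$ blocks of $\mathcal B$ are empty.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{l.increments} and Azuma's inequality, i) fails with probability at most $\exp(-t^2R^{\beta-5\eps}/8)\le e^{-2R^a}$. By summing the bound of Lemma~\ref{l.joint} over all the families that violate ii), we see that ii) fails with probability at most $e^{-2R^a}(1+R^{-5})^{R^2}\le2e^{-2R^a}$. Finally, iii) fails with probability at most $(R^2e^{-\ell_0^2})^{R^a}\le e^{-2R^a}$.
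\end{proof}

\section{Proof of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{t.general}]
Fix a realization of $(\eta,\widetilde\eta)$ that satisfies the three properties of Proposition~\ref{p.good}.

\emph{Covering the defects.} Choose disjoint zones $Z_1,\dots,Z_N$ of failed tests greedily, from the largest to the smallest. Every zone of a failed test is then contained in some $3Z_i$. Consider the squares $4Z_i$, together with the squares $B_{5\ell_0}(u)$ centred on the empty blocks of $\mathcal B$. Let $\mathcal C$ be the family of those which are maximal for inclusion. It covers the $2\ell_0$-neighbourhood of every frozen or empty block of $\mathcal B$. By ii) and iii),
\begin{equation}\label{e.content}
\sum_{B_r(u)\in\mathcal C}(r+\ell_1)^\beta\le CR^{a+6\eps}\,.
\end{equation}
Moreover, if $B_r(u)\in\mathcal C$, then no test around $u$ with scale $\ell\ge r$ has failed. Indeed, the zone of such a test would contain $B_r(u)$ and be contained in some $3Z_i$, contradicting maximality.

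\emph{A coupling.} Let $\omega$ have law $\Prob^\eta$. Let $\omega'$ be a coloured configuration with the conditional law given $\F$. Thus $\omega'$ has environment $\widetilde\eta$ in the revealed blocks and a fresh environment, conditioned to be non-empty, in each of the other blocks. Couple $\omega$ and $\omega'$ so that they coincide in every revealed block that is not empty. For $y\in B_{\kappa R}(0)$, they then give the same colour to every point of $y+RQ'$ that is not covered by $\mathcal C$.

Let $\Gamma_y$ be the lowest black crossing of $y+RQ'$ in $\omega'$, if there is a crossing. If $\Gamma_y$ exists and avoids all the squares of $\mathcal C$, then $\omega\in\cross(RQ)$. Averaging over $y$, we obtain
\begin{equation}\label{e.compare}
\Prob^\eta[\cross(RQ)]\ge M(g_0)-\sum_{B\in\mathcal C}\frac1{4\kappa^2R^2}\int_{B_{\kappa R}(0)}\Prob'[\Gamma_y\text{ meets }B]\,dy\,,
\end{equation}
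where $\Prob'$ is the law of $\omega'$.

\emph{The lowest crossing avoids the defects.} Let $B=B_r(u)\in\mathcal C$, and let $\rho$ be the distance from $u$ to the boundary of $y+RQ'$, truncated at $R$. Each piece of $\Gamma_y$ touches the bottom side or is joined to it by a white path. So if $\Gamma_y$ meets $B$, then $A(u;\ell,K\ell)$ is crossed by two disjoint black arms and a white arm for every scale $\ell$ such that $\max(2r,\ell_1)\le\ell<\rho/(2K)$. The three-arm tests around $u$ at these scales are independent under $\Prob'$. None of them has failed, so each has expectation at most $K^{-\beta}$. By (T1),
\[
\Prob'[\Gamma_y\text{ meets }B]\le C\Big(\frac{r+\ell_1}\rho\Big)^\beta\,.
\]
The proportion of translations for which $\rho\le s$ is at most $Cs/R$. Since $\beta<1$, the average over $y$ of the right-hand side is at most $C((r+\ell_1)/R)^\beta$.

By \eqref{e.content}, the sum in \eqref{e.compare} is therefore at most $CR^{a+6\eps-\beta}=CR^{-4\eps}$. Together with i), this gives
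\[
\Prob^\eta[\cross(RQ)]\ge\Pro[\cross(RQ')]-t/2-o(1)\,,
\]
which ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $a'\in(\max(a,0),1/2)$. By \eqref{e.exponents}, \eqref{e.hyp} holds for some $b>a'$. By continuity of the conformal modulus, there exists a polygonal quad $Q'$, strictly harder than $Q$, such that $F(Q')>F(Q)-t/3$. Theorems~\ref{t.cardy} and~\ref{t.general} show that
\[
\Pro\big[\Prob^\eta[\cross(RQ)]\le F(Q)-t\big]\le\exp(-R^{a'})\,.
\]
For upward deviations, apply the same bound to white crossings between the two other arcs of $Q$. This amounts to replacing each mark $\xi_x$ by $1-\xi_x$, and $F(Q)$ by $1-F(Q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.log}]
Fix $t>0$, $a\in(1/\gamma,1/2)$, and a quad $Q'$ strictly harder than $Q$ with $F(Q')>F(Q)-t$. If $r$ is large, then $\cross(y'+r'Q')\subseteq\cross(y+rQ)$, where $y'\in\Z^2$ and $r'\in\Z$ are the closest integer approximations of $y$ and $r$. Apply Theorem~\ref{t.main} to these $O(R^3)$ quads. The total probability of a deviation larger than $t$ is at most $CR^3\exp(-\frac12(\log R)^{a\gamma})$, which is summable over integers $R$. The Borel--Cantelli lemma gives the lower bound on the crossing probabilities, and the upper bound follows by duality.
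\end{proof}

\section{Proof of the lower bounds}

In a biased model, a tiny shift of the marks is enough to leave the critical window.

\begin{proof}[Proof of Item i) of Theorem~\ref{t.lower}]
Let $v>0$ be the variance of $\mu$, let $\eps>0$ be small and let $h=R^{-3/4+\eps}$. Let $W$ be a square of side $O(R)$ that contains the $R$-neighbourhood of $RQ$. Define $\Pro_h$ by giving the marks of the points of $W$ the law
\[
\big(1+h(\xi-1/2)/v\big)\,d\mu(\xi)\,,
\]
which has mean $p=1/2+h$. The density $\varphi$ of the new law of $\eta$ with respect to the old one satisfies
\[
\E[\varphi^2]=\exp\big(\mathrm{Area}(W)\,h^2/v\big)\le\exp(CR^{1/2+2\eps})\,.
\]
Under $\Pro_h$, the points of $W$ are coloured as in Voronoi percolation with parameter $p$. The annealed correlation length satisfies $L(p)^2\alpha_4(1,L(p))\asymp1/(p-1/2)$ by Theorem~1.11 of \cite{Van19}. By \eqref{e.exponents}, $L(p)=R^{1-4\eps/3+o(1)}$. Crossing probabilities tend to $1$ at scales much larger than $L(p)$, so $\Pro_h[\cross(RQ)]\to1$. Hence the event $G=\{\Prob^\eta[\cross(RQ)]\ge1-t\}$ has $\Pro_h$-probability at least $1/2$. By the Cauchy--Schwarz inequality, $1/4\le\Pro[G]\,\E[\varphi^2]$. This gives the result if $1/2+2\eps<a$.
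\end{proof}

In the fair model no colour can be favoured. We build instead a thin vertical wall of very elongated cells, along which both colours travel easily.

\begin{proof}[Proof of Item ii) of Theorem~\ref{t.lower}]
Let $M$ be a large integer, and set
\[
n=\big\lceil(R^2/\log R)^{1/3}\big\rceil\,,\qquad h=R/n\,,\qquad w=h/(Mn)\,.
\]
Consider the stretched triangular lattice
\[
\mathbb T=\big\{\big((i+j/2)w,\,jh\big):i,j\in\Z\big\}\,.
\]
Its Delaunay graph is the usual triangular lattice. Indeed, the circumcircle of a triangle with base $w$ and height $h$ has radius at most $h$, and a direct computation shows that the power of every other point of $\mathbb T$ with respect to this circle is at least $w^2$. Since $h$ and $w$ lie between $1/R$ and $R$, there is an absolute constant $C_0$ such that these circumdiscs remain empty if each point is moved by at most $R^{-C_0}$.

Let $W=[-10h,10h]\times[-R-10h,R+10h]$. Let $G$ be the event that $\eta$ has exactly one point in each disc of radius $R^{-C_0}$ centred on $\mathbb T\cap W$, and no other point in $W$. There are $O(Mn^2)$ such discs, and $W$ has area $O(R^2/n)$. Hence
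\[
\Pro[G]\ge\exp\big(-CMn^2\log R-CR^2/n\big)\ge\exp\big(-CMR^{4/3}(\log R)^{1/3}\big)\,.
\]

Assume that $G$ holds, and consider the points of $\eta$ that correspond to $\mathbb T\cap([-h,h]\times[-R-4h,R+4h])$. Their cells have the adjacency graph of a rectangle of the triangular lattice with about $2Mn$ columns and $2n$ rows, and each cell lies within distance $2h$ of its point. Under $\Prob^\eta$, their colours form critical site percolation on this rectangle. By the Russo--Seymour--Welsh theorem, there is a white path from the bottom row to the top row with probability at least $1-t$, provided that $M$ is sufficiently large. The cells of such a path separate the left side of $[-R,R]^2$ from its right side. So $\Prob^\eta[\cross(RQ)]\le t$ on $G$.
\end{proof}

\begin{thebibliography}{OAI26b}

\bibitem[AGMT16]{AGMT} D.~Ahlberg, S.~Griffiths, R.~Morris and V.~Tassion. Quenched Voronoi percolation. \emph{Adv. Math.} 286:889--911, 2016.

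\bibitem[ARG21]{ARG} D.~Ahlberg, D.~de la Riva and S.~Griffiths. On the rate of convergence in quenched Voronoi percolation. \emph{Electron. J. Probab.} 26, no.~143, 2021.

\bibitem[Bec91]{Beck} J.~Beck. An algorithmic approach to the Lov\'asz local lemma. I. \emph{Random Structures Algorithms} 2:343--365, 1991.

\bibitem[BKS99]{BKS} I.~Benjamini, G.~Kalai and O.~Schramm. Noise sensitivity of Boolean functions and applications to percolation. \emph{Publ. Math. IH\'ES} 90:5--43, 1999.

\bibitem[BR06]{BR} B.~Bollob\'as and O.~Riordan. The critical probability for random Voronoi percolation in the plane is $1/2$. \emph{Probab. Theory Related Fields} 136:417--468, 2006.

\bibitem[OAI26a]{OAIa} OpenAI. Cardy's formula for critical Poisson--Voronoi percolation. Preprint, github.com/openai/math, September 2026.

\bibitem[OAI26b]{OAIb} OpenAI. A pivotal amplitude for Voronoi percolation from Cardy's formula. Preprint, github.com/openai/math, October 2026.

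\bibitem[OAI26c]{OAIc} OpenAI. From critical crossings to quenched near-critical universality in Voronoi percolation. Preprint, github.com/openai/math, October 2026.

\bibitem[SS10]{SS} O.~Schramm and J.~E.~Steif. Quantitative noise sensitivity and exceptional times for percolation. \emph{Ann. of Math.} 171:619--672, 2010.

\bibitem[SW01]{SW} S.~Smirnov and W.~Werner. Critical exponents for two-dimensional percolation. \emph{Math. Res. Lett.} 8:729--744, 2001.

\bibitem[Tas16]{Tas} V.~Tassion. Crossing probabilities for Voronoi percolation. \emph{Ann. Probab.} 44:3385--3398, 2016.

\bibitem[Van18]{Van18} H.~Vanneuville. Quantitative quenched Voronoi percolation and applications. arXiv:1806.08448.

\bibitem[Van19]{Van19} H.~Vanneuville. Annealed scaling relations for Voronoi percolation. \emph{Electron. J. Probab.} 24, no.~39, 2019.

\end{thebibliography}

\end{document}
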